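\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\M}{\mathbb{M}}

\title{SOP$_{n}$ in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove two one-variable theorems for the properties SOP$_{n}$, $n \geq 4$. If SOP$_{n}$ is witnessed by a relation that realizes every finite digraph without a closed walk of length $n$, then it is witnessed in a single free variable. Moreover, every theory with SOP$_{4}$ has a tree form of SOP$_{4}$ in a single free variable, and in treeless theories, which include all binary theories, this gives SOP$_{4}$ itself. We do not settle the problem for arbitrary theories.
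\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of free variables needed to witness the strong order properties. For $n \geq 3$, a theory has SOP$_{n}$ if some definable relation has an infinite chain but no closed walk of length $n$. Shelah introduced these properties and showed that they form a strict hierarchy below the strict order property \cite{Sh96}. Many dividing lines can be tested on formulas with one free variable. This was shown for stability and NIP by Shelah \cite{Sh90}, for NSOP by Lachlan \cite{La}, for NTP$_{2}$ by Chernikov \cite{Ch14}, for NSOP$_{2}$ by Chernikov and Ramsey \cite{CR}, and for NSOP$_{1}$ by Ramsey \cite{Ra}. By theorems of Mutchnik \cite{Mu22} and Chernikov \cite{Ch26}, SOP$_{1}$, SOP$_{2}$ and SOP$_{3}$ define the same class of theories, so Ramsey's theorem is also a one-variable test for NSOP$_{3}$. We know of no such test for any $n \geq 4$. The recent weak substitutes for one-variable theorems due to Kim \cite{Ki} concern properties given by positive patterns.

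The usual definition of SOP$_{n}$ does not distinguish free variables from parameters, and even for the strict order property one cannot ask that both be singletons \cite{Jo}. We therefore work with an equivalent formulation in terms of nested definable sets (Definition \ref{witness}). With that understood, our results are the following.

\begin{enumerate}[(A)]
\item Suppose some definable relation has no closed walk of length $n$, and every finite digraph with no such walk maps homomorphically into it. Then SOP$_{n}$ is witnessed in a single free variable (Theorem \ref{fullthm}).
\item Every theory with SOP$_{4}$ has a tree form of SOP$_{4}$ in a single free variable (Theorem \ref{treethm}). If the theory is treeless in the sense of Kaplan, Ramsey and Simon \cite{KRS}, and in particular if it is binary, then SOP$_{4}$ is witnessed in a single free variable (Theorem \ref{treelessthm}).
\end{enumerate}

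The hypothesis of (A) is a maximality condition of the kind studied by Mutchnik \cite{Mu26} and Bailetti \cite{Ba}. Mutchnik has isolated an open combinatorial statement under which it holds automatically in theories that are NSOP$_{N}$ for some $N$. That statement would therefore give the one-variable theorem at every level for all such theories (Corollary \ref{conditional}). Our aim was the theorem for all $n$ and all theories, and we fall short of it: the question stays open for arbitrary theories when $n = 4$, and even for binary theories when $n \geq 5$.

As in \cite{La} and \cite{Ra}, we split the free variables in two, assume that the first part is tame, and move the witness into a single fiber over it. Tameness lets us close a cycle, and each time we do so one cut in a fiber becomes two. The difficulty is to keep the cuts already made. In (A) we keep them by replacing part of the index poset with a product, a construction related to Mutchnik's helix maps \cite{Mu25}. In (B) we arrange them along a binary tree, and then use treelessness to forget the shape of the tree, much as in \cite{KRS}.

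\section{The proof for full witnesses}

We first give the formulations of SOP$_{n}$ that we will use. Throughout, $T$ is a complete theory with monster model $\M$. A \emph{closed walk of length $n$} in a relation $R$ is a sequence $v_{0}, \ldots, v_{n-1}$, repetitions allowed, with $R(v_{k},v_{k+1})$ for all $k$ modulo $n$.

\begin{defn}\label{witness}
Let $n \geq 3$. An \emph{$n$-system in the variables $x$} is a tuple of formulas
$$
\overline{\varphi} = (\varphi_{1}(x;y^{1}), \ldots, \varphi_{n-1}(x;y^{n-1})).
$$
For $b = (b^{1},\ldots,b^{n-1})$ we write $\varphi_{k}(x;b)$ for $\varphi_{k}(x;b^{k})$. We write $b \lhd b'$ if
$$
\varphi_{k}(x;b) \vdash \varphi_{k+1}(x;b') \quad \text{for all } 1 \leq k \leq n-2.
$$
The system \emph{witnesses SOP$_{n}$} if there is a sequence $(a_{i},b_{i})_{i<\omega}$ such that, for all $i<j$,
$$
\models \varphi_{1}(a_{i};b_{j}), \qquad \models \neg\varphi_{n-1}(a_{j};b_{i}), \qquad b_{i} \lhd b_{j}.
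$$
We say SOP$_{n}$ is \emph{witnessed in a single free variable} if this holds for some $n$-system with $l(x)=1$.
\end{defn}

\begin{rem}
The relation $\lhd$ is definable, so by compactness it is enough to find such sequences of every finite length. Parameters occurring in the formulas can be absorbed into the $y^{k}$. For $n=3$ the definition is the usual two-formula criterion for SOP$_{3}$; see \cite[Lemma 2.3]{Ch26}. For larger $n$ it is a pattern of consistency and inconsistency, and the fact that SOP$_{n}$ can be described by such a pattern is due to Day and Mutchnik \cite{DM}. We include the short proof for the form we need.
\end{rem}

\begin{lem}\label{equivalent}
$T$ has SOP$_{n}$ if and only if some $n$-system witnesses SOP$_{n}$.
\end{lem}

\begin{proof}
Suppose $R$ has no closed walk of length $n$ and $R(c_{i},c_{j})$ holds for all $i<j<\omega$. Let $\varphi_{k}^{R}(x;y^{k})$ say that there is an $R$-walk of length $k$ from $x$ to $y^{k}$. This system witnesses SOP$_{n}$ with $a_{i}=c_{i}$ and $b_{i}=(c_{i},\ldots,c_{i})$.

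Conversely, given $\overline{\varphi}$, define
$$
R_{\overline{\varphi}}((x,y),(x',y')) = \varphi_{1}(x;y') \wedge \neg\varphi_{n-1}(x';y) \wedge y \lhd y'.
$$
A closed walk $(a_{k},b_{k})_{k<n}$ would give $\varphi_{1}(a_{0};b_{1})$ and $b_{1} \lhd \ldots \lhd b_{n-1}$, hence $\varphi_{n-1}(a_{0};b_{n-1})$, contradicting its last edge. So $R_{\overline{\varphi}}$ has no closed walk of length $n$. If $\overline{\varphi}$ witnesses SOP$_{n}$, then $R_{\overline{\varphi}}$ has an infinite chain.
\end{proof}

Next we replace the linear order in Definition \ref{witness} by an arbitrary poset. An \emph{up-set} is an upward closed subset.

\begin{defn}
Let $\overline{\varphi}$ be an $n$-system and $P$ a finite poset. A \emph{$P$-array} is a family $(b_{p})_{p \in P}$ with $b_{p} \lhd b_{q}$ whenever $p \leq q$. A tuple $a$ \emph{realizes} an up-set $U \subseteq P$ on this array if
$$
\models \varphi_{1}(a;b_{p}) \text{ for all } p \in U \quad\text{and}\quad \models \neg\varphi_{n-1}(a;b_{p}) \text{ for all } p \notin U.
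$$
The system is \emph{full} if, for every finite poset $P$, there is a $P$-array on which every up-set is realized.
\end{defn}

\begin{rem}\label{monotone}
Taking $P$ to be a chain shows that a full $n$-system witnesses SOP$_{n}$. If $\overline{\varphi}$ is full and $3 \leq m \leq n$, then $(\varphi_{1},\ldots,\varphi_{m-1})$ is a full $m$-system, because $b_{p} \lhd b_{p}$ gives $\varphi_{m-1}(x;b_{p}) \vdash \varphi_{n-1}(x;b_{p})$.
\end{rem}

\begin{lem}\label{digraphs}
The following are equivalent:
\begin{enumerate}
\item Some $n$-system is full.
\item There is a definable relation $R$ with no closed walk of length $n$, such that every finite digraph with no closed walk of length $n$ has a homomorphism to $R$.
\item There is a definable relation $R$ with no closed walk of length $n$, such that every finite digraph with no directed cycle of length less than $2n$ has a homomorphism to $R$.
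\end{enumerate}
\end{lem}

\begin{proof}
(1)$\implies$(2). Let $\overline{\varphi}$ be full and let $G$ be a finite digraph with no closed walk of length $n$. Order $P = G \times \{1,\ldots,n-1\}$ by putting $(v,k) \leq (w,l)$ when $k \leq l$ and there is a walk of length $l-k$ from $v$ to $w$. Take a $P$-array on which every up-set is realized. For $v \in G$, let $a_{v}$ realize
$$
U_{v} = \{(w,k) : \text{there is a walk of length } k \text{ from } v \text{ to } w\},
$$
and let $b_{v} = (b^{1}_{(v,1)},\ldots,b^{n-1}_{(v,n-1)})$. If $v \to w$ is an edge, then $(w,1) \in U_{v}$, $(v,n-1) \notin U_{w}$, and $(v,k) \leq (w,k+1)$ for $1 \leq k \leq n-2$. Hence $v \mapsto (a_{v},b_{v})$ is a homomorphism to $R_{\overline{\varphi}}$.

(2)$\implies$(3) is clear.

(3)$\implies$(1). Given $P$, let $G_{P}$ have a vertex $(p,k)$ for each $p \in P$ and $1 \leq k \leq n-1$, and a vertex $U$ for each up-set $U$. Its edges are
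$$
U \to (p,1) \text{ for } p \in U, \qquad (p,k) \to (q,k+1) \text{ for } p \leq q, \qquad (p,n-1) \to U \text{ for } p \notin U.
$$
The length of any closed walk is a multiple of $n$. One of length $n$ would give $p \leq q$ with $p \in U$ and $q \notin U$, which is impossible. So there is a homomorphism $h$ from $G_{P}$ to $R$. The tuples $b_{p} = (h(p,1),\ldots,h(p,n-1))$ form a $P$-array for the system $(\varphi^{R}_{k})_{k}$ of Lemma \ref{equivalent}, and $h(U)$ realizes $U$ on it.
\end{proof}

The next lemma is the only way in which tameness of a tuple of variables will be used.

\begin{lem}\label{closing}
Let $\theta^{+}(u;w)$, $\theta^{-}(u;w)$ and $\varepsilon(w,w')$ be formulas, and suppose that
\begin{equation}\label{cycle}
\theta^{+}(u;w_{1}) \wedge \bigwedge_{k=1}^{n-2} \varepsilon(w_{k},w_{k+1}) \wedge \theta^{-}(u;w_{n-1}) \tag{$*$}
\end{equation}
is inconsistent. Then there is an $n$-system $\overline{\psi}$ in the variables $u$ such that, identifying $w$ with $(w,\ldots,w)$,
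$$
\theta^{+}(u;w) \vdash \psi_{1}(u;w), \qquad \theta^{-}(u;w) \vdash \neg\psi_{n-1}(u;w), \qquad \varepsilon(w,w') \vdash w \lhd w'.
$$
\end{lem}

\begin{proof}
Let $\psi_{k}(u;w)$ say that there are $w_{1},\ldots,w_{k}$ with $\theta^{+}(u;w_{1})$, with $\varepsilon(w_{l},w_{l+1})$ for $1 \leq l<k$, and with $w_{k}=w$.
\end{proof}

Now fix an $n$-system $\overline{\varphi}$ whose free variables are split as $x=(u,z)$. A \emph{request of length $m$} on a poset $P$ is a sequence $U_{1} \supseteq \ldots \supseteq U_{m}$ of up-sets, where $m \geq 1$. A $P$-array \emph{meets} the request if there are $d, a_{1},\ldots,a_{m}$ such that $(d,a_{j})$ realizes $U_{j}$ for each $j$. The point is that a single $d$ must serve for all the $U_{j}$.

\begin{lem}\label{mainstep}
Suppose $\overline{\varphi}$ is full and no $n$-system in the variables $u$ is full. Then, for every finite poset $P$ and every finite list of requests on $P$, some $P$-array meets all the requests on the list.
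\end{lem}

\begin{proof}
Let $m$ be the greatest length of a request on the list and $t$ the number of requests of that length. We argue by lexicographic induction on $(m,t)$, for all $P$ at once. The case $m=1$ holds because $\overline{\varphi}$ is full.

Suppose $m \geq 2$. Fix a request $U_{1} \supseteq \ldots \supseteq U_{m}$ on the list, and call the remaining requests the \emph{old} ones. Put $D = U_{1} \setminus U_{2}$. This is a convex subset of $P$.

We define three formulas. Let $w = ((y_{p})_{p \in P}, \overline{v})$, where $\overline{v}$ contains variables for the tuples $d,a_{1},a_{2},\ldots$ needed to meet each of the old requests. Let $\chi(w)$ say that $(y_{p})_{p \in P}$ is a $P$-array and that $\overline{v}$ shows it to meet the old requests. Define
\begin{align*}
\theta^{+}(u;w) &= \exists z\, \big[(u,z) \text{ realizes } U_{1} \text{ on } (y_{p})_{p \in P}\big],\\
\theta^{-}(u;w) &= \bigwedge_{j=2}^{m} \exists z\, \big[(u,z) \text{ realizes } U_{j} \text{ on } (y_{p})_{p \in P}\big],\\
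\varepsilon(w,w') &= \chi(w) \wedge \chi(w') \wedge \overline{v}=\overline{v}' \wedge \bigwedge_{p \notin D} y_{p}=y'_{p} \wedge \bigwedge_{\substack{p,p' \in D \\ p \leq p'}} y_{p} \lhd y'_{p'}.
\end{align*}

We claim that (\ref{cycle}) is consistent for these formulas. Let $Q$ be any finite poset. Put $P_{Q} = (P \setminus D) \sqcup (D \times Q)$ and let $\pi : P_{Q} \to P$ be the projection. Order $P_{Q}$ by declaring $s \leq s'$ when $\pi(s) \leq \pi(s')$ and, in case both lie in $D \times Q$, the $Q$-coordinate of $s$ is at most that of $s'$. This is transitive because $D$ is convex. For an up-set $W$ of $Q$, put
$$
U_{W} = U_{2} \cup (D \times W).
$$
This is an up-set of $P_{Q}$. Consider the list of requests on $P_{Q}$ consisting of the preimages under $\pi$ of the old requests and, for each up-set $W$ of $Q$, the request
$$
U_{W} \supseteq U_{3} \supseteq \ldots \supseteq U_{m},
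$$
which has length $m-1$. No request on this list is longer than $m$, and only $t-1$ have length $m$. By induction, some $P_{Q}$-array $(b_{s})_{s \in P_{Q}}$ meets them all. Let $\overline{c}$ be a tuple showing this for the preimages of the old requests, and let $d_{W}$ be the common first coordinate for the request attached to $W$.

For $q \in Q$, let $e_{q}$ be the value of $w$ in which $\overline{v} = \overline{c}$, $y_{p} = b_{p}$ for $p \notin D$, and $y_{p} = b_{(p,q)}$ for $p \in D$. Then $\chi(e_{q})$ holds, and so does $\varepsilon(e_{q},e_{q'})$ whenever $q \leq q'$. A tuple that realizes $U_{W}$ realizes $U_{1}$ on the array in $e_{q}$ if $q \in W$, and realizes $U_{2}$ on it if $q \notin W$. A tuple that realizes $U_{j}$, with $j \geq 3$, does so on the array in every $e_{q}$. Therefore
$$
\models \theta^{+}(d_{W};e_{q}) \text{ for } q \in W, \qquad \models \theta^{-}(d_{W};e_{q}) \text{ for } q \notin W.
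$$
The three formulas do not depend on $Q$. So if (\ref{cycle}) were inconsistent, the system in the variables $u$ given by Lemma \ref{closing} would be full, contrary to our assumption. This proves the claim.

Let $d, e_{1},\ldots,e_{n-1}$ realize (\ref{cycle}), and write $e_{k} = ((b_{k,p})_{p \in P}, \overline{c})$. Each $e_{k}$ satisfies $\chi$, the tuple $\overline{c}$ is the same for all $k$, and $b_{k,p}$ does not depend on $k$ when $p \notin D$. Define a new family by taking the $k$th component from the $k$th array:
$$
b^{*}_{p} = (b^{1}_{1,p},\, b^{2}_{2,p},\, \ldots,\, b^{n-1}_{n-1,p}).
$$
This is a $P$-array. Indeed, if $p \leq p'$ and $1 \leq k \leq n-2$, then $b_{k,p} \lhd b_{k+1,p'}$. When $p,p' \in D$ this follows from $\varepsilon(e_{k},e_{k+1})$, when $p' \notin D$ from $\chi(e_{k})$, and when $p \notin D$ from $\chi(e_{k+1})$. In particular $\varphi_{k}(x;b^{*}_{p}) \vdash \varphi_{k+1}(x;b^{*}_{p'})$.

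Realizing an up-set involves only the first and last components of an array. So $\chi(e_{1})$ and $\chi(e_{n-1})$ together show that $\overline{c}$ meets the old requests on $(b^{*}_{p})_{p \in P}$. It remains to check the request we fixed. By $\theta^{+}(d;e_{1})$, some $(d,a_{1})$ realizes $U_{1}$ on $(b_{1,p})_{p \in P}$. The first components of $b^{*}_{p}$ and $b_{1,p}$ always agree, and $b^{*}_{p} = b_{1,p}$ for $p \notin U_{1}$, since $D \subseteq U_{1}$. So $(d,a_{1})$ realizes $U_{1}$ on the new array. Likewise, for $j \geq 2$, the formula $\theta^{-}(d;e_{n-1})$ gives some $(d,a_{j})$ realizing $U_{j}$ on $(b_{n-1,p})_{p \in P}$. The last components of $b^{*}_{p}$ and $b_{n-1,p}$ always agree, and $b^{*}_{p} = b_{n-1,p}$ for $p \in U_{j}$, since $D \cap U_{j} = \emptyset$. So $(d,a_{j})$ realizes $U_{j}$ on the new array.
\end{proof}

\begin{thm}\label{fullthm}
If $T$ satisfies the equivalent conditions of Lemma \ref{digraphs}, then SOP$_{n}$ is witnessed in a single free variable.
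\end{thm}

\begin{proof}
Take a full $n$-system $\overline{\varphi}$ with $l(x)$ as small as possible. If $l(x)=1$, we are done by Remark \ref{monotone}. Otherwise write $x = (u,z)$ with $l(z)=1$. By minimality, Lemma \ref{mainstep} applies. Use it with $P$ the chain $0<1<\ldots<N$ and the single request consisting of the sets $\{j : j>i\}$ for $i \leq N$. We obtain $d$ and $(a_{i},b_{i})_{i \leq N}$ such that, for $i<j$,
$$
\models \varphi_{1}(d,a_{i};b_{j}), \qquad \models \neg\varphi_{n-1}(d,a_{j};b_{i}), \qquad b_{i} \lhd b_{j}.
$$
Inclusions between sets in the variables $(u,z)$ restrict to the fiber $u=d$. As $N$ is arbitrary, the system $(\varphi_{k}(z;u,y^{k}))_{k}$, with $u$ moved among the parameters, witnesses SOP$_{n}$.
\end{proof}

Mutchnik \cite{Mu26} considers the following statement, which we denote by $\mathbf{H}(N)$ as in \cite{Ba}. Let $G$ be a digraph that contains an infinite chain and in which no quantifier-free formula exhibits SOP$_{N+1}$. Then every finite digraph with no directed cycle of length at most $N$ embeds in $G$ as a subgraph, not necessarily induced. Whether $\mathbf{H}(N)$ holds is open.

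\begin{cor}\label{conditional}
Assume $\mathbf{H}(N)$, and suppose $T$ has SOP$_{N}$ but not SOP$_{N+1}$. Then, for every $3 \leq n \leq N$, SOP$_{n}$ is witnessed in a single free variable.
\end{cor}

\begin{proof}
Let $R$ have an infinite chain and no closed walk of length $N$. We may take the chain to be indiscernible. Then it has no backward edges, so we may replace $R(v,v')$ by $R(v,v') \wedge \neg R(v',v)$. As $T$ is NSOP$_{N+1}$, the statement $\mathbf{H}(N)$ applies to the digraph defined by $R$, and gives condition (3) of Lemma \ref{digraphs} for $N$. Now apply Remark \ref{monotone} and Theorem \ref{fullthm}.
\end{proof}

\section{The proof for SOP$_{4}$}

In a witness to SOP$_{4}$, the middle formula separates the instances of $\varphi_{1}$ before a cut from the instances of $\varphi_{3}$ after it. The tree form asks for this only at the nodes of a binary tree.

\begin{defn}\label{tree}
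A $4$-system $\overline{\varphi}$ has a \emph{tree of interpolants} if, for every $m<\omega$, there are $(a_{\eta},b_{\eta})_{\eta \in 2^{m}}$ and $(c_{\nu})_{\nu \in 2^{<m}}$ such that:
\begin{enumerate}
\item If $\eta \lex \eta'$, then $\models \varphi_{1}(a_{\eta};b_{\eta'})$ and $\models \neg\varphi_{3}(a_{\eta'};b_{\eta})$.
\item If $\eta$ extends $\nu0$ and $\eta'$ extends $\nu1$, then
$$
\varphi_{1}(x;b_{\eta}) \vdash \varphi_{2}(x;c_{\nu}) \quad\text{and}\quad \varphi_{2}(x;c_{\nu}) \vdash \varphi_{3}(x;b_{\eta'}).
$$
\end{enumerate}
\end{defn}

\begin{rem}\label{between}
A system witnessing SOP$_{4}$ has a tree of interpolants. To see this, place the leaves at the even positions of the sequence, and place $c_{\nu}$ at the odd position between the leaves above $\nu0$ and those above $\nu1$. If $\overline{\varphi}$ has a tree of interpolants, then $(\varphi_{1},\varphi_{3})$ witnesses SOP$_{3}$. Having a tree of interpolants is strictly stronger than SOP$_{3}$. The generic triangle-free graph is binary and has SOP$_{3}$ but not SOP$_{4}$ \cite{Sh96}, so by Lemma \ref{flatten} below it has no such tree.
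\end{rem}

For the next two lemmas, fix a $4$-system $\overline{\varphi}$ over $\emptyset$ in the variables $x=(u,z)$, and assume that SOP$_{4}$ is not witnessed in the variables $u$. We write $+$ for concatenation of sequences. A \emph{cut over $C$} is a triple $(d,I,J)$ such that:
\begin{itemize}
\item $d$ is a tuple in the variables $u$, and $I$ and $J$ are sequences of parameters for $\overline{\varphi}$, of order types $\omega^{*}$ and $\omega$ respectively;
\item $I+J$ is $C$-indiscernible and $\lhd$-increasing;
\item $I$ and $J$ are mutually indiscernible over $Cd$.
\end{itemize}
When $d$ is understood, we say that $a$ \emph{lies between} two sequences if $\neg\varphi_{3}(d,a;b)$ holds for every $b$ in the first and $\varphi_{1}(d,a;b)$ holds for every $b$ in the second.

\begin{lem}\label{split}
Let $(d,I,J)$ be a cut over $C$. Then there are a tuple $c$ and sequences $I'$ and $J'$, of order types $\omega^{*}$ and $\omega$ respectively, such that:
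\begin{enumerate}
\item $I+J'+c+J$ and $I+c+I'+J$ are $C$-indiscernible.
\item $J'+J$ is indiscernible over $CdI$, and $I+I'$ is indiscernible over $CdJ$.
\item $I$, $I'$, $J'$ and $J$ are mutually indiscernible over $Cdc$.
\end{enumerate}
\end{lem}

\begin{proof}
Say that $(d^{*},I^{*},J^{*})$ \emph{matches the cut} if $d^{*}\overline{i}^{*}\overline{j}^{*} \equiv_{C} d\,\overline{i}\,\overline{j}$ whenever $\overline{i}^{*},\overline{j}^{*}$ are finite increasing tuples from $I^{*},J^{*}$ and $\overline{i},\overline{j}$ are increasing tuples of the same lengths from $I,J$. Let $w$ and $w'$ be sequences of variables of order type $\omega$, and define partial types over $CIJ$ as follows:
\begin{align*}
\Theta^{+}(u;w) &: \ (u,\,I,\,w+J) \text{ matches the cut},\\
\Theta^{-}(u;w) &: \ (u,\,I+w,\,J) \text{ matches the cut},\\
E(w,w') &: \ I+w+w'+J \text{ is $C$-indiscernible}.
\end{align*}
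By compactness, there are sequences $K_{i}$ of order type $\omega$, for $i<\omega$, such that $I+K_{0}+K_{1}+\ldots+J$ is $C$-indiscernible. By indiscernibility and compactness, there are $d_{i}$ such that
$$
(d_{i},\ I+K_{0}+\ldots+K_{i},\ K_{i+1}+K_{i+2}+\ldots+J)
$$
matches the cut. For $i<j$ we then have $\Theta^{+}(d_{i};K_{j})$, $\Theta^{-}(d_{j};K_{i})$ and $E(K_{i},K_{j})$.

It follows that
$$
\Theta^{+}(u;w_{1}) \cup E(w_{1},w_{2}) \cup E(w_{2},w_{3}) \cup \Theta^{-}(u;w_{3})
$$
is consistent. Otherwise Lemma \ref{closing}, applied to finite parts of these types, would give a system in the variables $u$ that witnesses SOP$_{4}$ along the sequence $(d_{i},K_{i})_{i<\omega}$. Take a realization $(d',J',K,I')$. Since $d' \equiv_{CIJ} d$, we may assume $d'=d$. Let $c$ be any term of $K$. Then (1) and (2) hold.

By Ramsey and compactness, we may replace $I,I',J',J$ by sequences of the required order types that are mutually indiscernible over $Cdc$ and locally based on them. Conditions (1) and (2) come from prescribing the types over $Cdc$ of increasing tuples from the four sequences, so they are preserved. The new pair $(I,J)$ has the same type over $Cd$ as the old one, so an automorphism over $Cd$ returns it to its place.
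\end{proof}

\begin{lem}\label{recursion}
Let $(d,I,J)$ be a cut over $C$, let $a$ lie between $I$ and $J$, and let $m<\omega$. Then there are $(a_{\eta},f_{\eta},g_{\eta})_{\eta \in 2^{m}}$ and $(c_{\nu})_{\nu \in 2^{<m}}$ with the following properties, where $F$ and $G$ list the $f_{\eta}$ and the $g_{\eta}$ in lexicographic order.
\begin{enumerate}[(i)]
\item $F+J$ is indiscernible over $CdI$, and $I+G$ is indiscernible over $CdJ$.
\item For each $\eta$, we have $a_{\eta} \equiv_{Cd} a$, and $a_{\eta}$ lies between $I+(g_{\eta'})_{\eta' \lex \eta}$ and $(f_{\eta'})_{\eta \lex \eta'}+J$.
\item If $\eta$ extends $\nu0$ and $\eta'$ extends $\nu1$, then $f_{\eta} \lhd c_{\nu} \lhd g_{\eta'}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $m$, for all cuts and all $C$ at once. For $m=0$, take $a_{\emptyset}=a$, and choose $f_{\emptyset}$ and $g_{\emptyset}$ satisfying (i) by compactness.

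Suppose the lemma holds for $m$, and take $c,I',J'$ from Lemma \ref{split}. By part (2) of that lemma and compactness, there are $a^{-}$ and $a^{+}$, both realizing $\mathrm{tp}(a/Cd)$, such that $a^{-}$ lies between $I$ and $J'+J$, and $a^{+}$ lies between $I+I'$ and $J$. By parts (1) and (3), the triple $(d,I',J)$ is a cut over $CcI$, and $(d,I,J')$ is a cut over $CcJ$.

First apply the inductive hypothesis to the cut $(d,I',J)$ over $CcI$ and to $a^{+}$. Mark the resulting tuples and sequences with a superscript $+$. By (i), the sequences $F^{+}+J$ and $J$, both of order type $\omega$, have the same type over $CdcI$. Choose $\sigma \in \mathrm{Aut}(\M/CdcI)$ with $\sigma(J) = F^{+}+J$.

Then $(d,I,\sigma(J'))$ is a cut over $CcF^{+}J$, and $\sigma(a^{-})$ lies between $I$ and $\sigma(J')+F^{+}+J$. Apply the inductive hypothesis to this cut and to $\sigma(a^{-})$, and mark the results with a superscript $-$. By (i), we may choose $\tau \in \mathrm{Aut}(\M/CdcF^{+}J)$ with $\tau(I) = I+G^{-}$.

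For $\eta \in 2^{m}$ and $\nu \in 2^{<m}$, define
\begin{gather*}
(a_{0\eta},f_{0\eta},g_{0\eta}) = (a^{-}_{\eta},f^{-}_{\eta},g^{-}_{\eta}), \qquad (a_{1\eta},f_{1\eta},g_{1\eta}) = (\tau(a^{+}_{\eta}),f^{+}_{\eta},\tau(g^{+}_{\eta})),\\
c_{\emptyset}=c, \qquad c_{0\nu}=c^{-}_{\nu}, \qquad c_{1\nu}=\tau(c^{+}_{\nu}).
\end{gather*}
Thus $F = F^{-}+F^{+}$ and $G = G^{-}+\tau(G^{+})$.

We check (i). Since $F^{-}+\sigma(J')$ and $\sigma(J')$ have the same type over $CdIF^{+}J$,
$$
F^{-}+\sigma(J')+F^{+}+J \ \equiv_{CdI}\ \sigma(J')+F^{+}+J \ =\ \sigma(J'+J).
$$
The right side is indiscernible over $CdI$, hence so is $F+J$. Similarly $I+I'+G^{+} \equiv_{CdJ} I+I'$, so $I+G^{+}$ is indiscernible over $CdJ$. Applying $\tau$, so is $I+G$.

We check (ii). The tuple $a^{-}_{\eta}$ has the same type as $\sigma(a^{-})$ over $CdF^{+}J$. So it realizes $\mathrm{tp}(a/Cd)$, and $\varphi_{1}(d,a^{-}_{\eta};b)$ holds for all $b$ in $F^{+}+J$. The remaining conditions on $a_{0\eta}$ are given by the inductive hypothesis. The tuple $a^{+}_{\eta}$ has the same type as $a^{+}$ over $CdI$. So it realizes $\mathrm{tp}(a/Cd)$ and, by the inductive hypothesis, it lies between $I+(g^{+}_{\eta'})_{\eta' \lex \eta}$ and $(f^{+}_{\eta'})_{\eta \lex \eta'}+J$. Applying $\tau$ gives the conditions on $a_{1\eta}$.

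Finally, (iii) holds for $\nu \neq \emptyset$ by induction, as $\tau$ fixes $F^{+}$. Each $f^{-}_{\eta}$ has the same type over $c$ as the terms of $J'$, and each $\tau(g^{+}_{\eta})$ has the same type over $c$ as the terms of $I'$. By Lemma \ref{split}(1), this gives (iii) for $\nu=\emptyset$.
\end{proof}

\begin{thm}\label{treethm}
If $T$ has SOP$_{4}$, then some $4$-system in a single free variable has a tree of interpolants.
\end{thm}

\begin{proof}
Take a $4$-system $\overline{\varphi}$ over $\emptyset$ that witnesses SOP$_{4}$ with $l(x)$ as small as possible. If $l(x)=1$, we are done by Remark \ref{between}. Otherwise write $x=(u,z)$ with $l(z)=1$. By minimality, SOP$_{4}$ is not witnessed in the variables $u$.

By Ramsey and compactness, we may take the sequence in Definition \ref{witness} to be indiscernible and indexed by $\mathbb{Z}$. Write its term of index $0$ as $((d,a),b_{0})$, and put $I=(b_{i})_{i<0}$ and $J=(b_{i})_{i>0}$. Then $(d,I,J)$ is a cut over $\emptyset$, and $a$ lies between $I$ and $J$. Apply Lemma \ref{recursion}, and set $b_{\eta} = (f_{\eta}^{1},f_{\eta}^{2},g_{\eta}^{3})$. Conditions (ii) and (iii) give (1) and (2) of Definition \ref{tree} for the formulas $\varphi_{k}(d,z;y^{k})$. As $m$ is arbitrary, the system $(\varphi_{k}(z;u,y^{k}))_{k}$ has a tree of interpolants.
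\end{proof}

To pass from the tree form to SOP$_{4}$, we recall some material from \cite{KRS}. Regard $\omega^{\leq\omega}$ as a structure with the tree order, the meet, the lexicographic order, and a predicate for the set $\omega^{\omega}$ of leaves. An array $(e_{\eta})_{\eta \in \omega^{\leq\omega}}$ is a \emph{treetop indiscernible} if the type of $e_{\overline{\eta}}$ depends only on the quantifier-free type of $\overline{\eta}$. The theory $T$ is \emph{treeless} if, in every treetop indiscernible, the tuples at the leaves, ordered lexicographically, form a sequence that is indiscernible over $e_{\emptyset}$. Binary theories are treeless \cite{KRS}.

\begin{fact}\label{modeling}
(\cite[Lemma 3.8]{KRS}, with the correction to its proof given in \cite{Ch26}.) For every array $(e_{\eta})_{\eta \in \omega^{\leq\omega}}$ there is a treetop indiscernible $(e'_{\eta})_{\eta \in \omega^{\leq\omega}}$ with the following property. If a formula holds of $e_{\overline{\eta}}$ for all $\overline{\eta}$ of a given quantifier-free type, then it holds of $e'_{\overline{\eta}}$ for all such $\overline{\eta}$.
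\end{fact}

\begin{lem}\label{flatten}
If $T$ is treeless, then every $4$-system with a tree of interpolants witnesses SOP$_{4}$.
\end{lem}

\begin{proof}
For finite sets $B$ and $B'$ of parameters, let $\mathrm{Int}(B,B')$ be the first-order statement that there is $c$ with
$$
\varphi_{1}(x;b) \vdash \varphi_{2}(x;c) \text{ for all } b \in B, \qquad \varphi_{2}(x;c) \vdash \varphi_{3}(x;b') \text{ for all } b' \in B'.
$$
Call a pair $(S,S')$ of nonempty finite subsets of $\omega^{\omega}$ \emph{split} if, for some $\xi \in \omega^{<\omega}$ and some $i<i'$, every member of $S$ extends $\xi^{\frown}\langle i \rangle$ and every member of $S'$ extends $\xi^{\frown}\langle i' \rangle$. Equivalently, $S$ precedes $S'$ lexicographically, and the meet of $S \cup S'$ lies strictly below both the meet of $S$ and the meet of $S'$. So being split depends only on the quantifier-free type.

There is an array $(a_{\eta},b_{\eta})_{\eta \in \omega^{\omega}}$ that satisfies Definition \ref{tree}(1), and in which $\mathrm{Int}(b_{S},b_{S'})$ holds for every split pair $(S,S')$. To see this, let $\iota$ be the map that replaces each entry $i$ of a sequence by the string $1^{i}0$. It preserves the lexicographic order. For a split pair as above, with $\nu = \iota(\xi)1^{i}$, it sends $S$ above $\nu0$ and $S'$ above $\nu1$. Composing $\iota$ with restriction to a large $m$, we can satisfy any finitely many of the required conditions in a tree of interpolants of height $m$. Compactness then gives the array.

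Put the empty tuple at the other nodes. By Fact \ref{modeling}, we may assume that the array is a treetop indiscernible. As $T$ is treeless, the leaves form an indiscernible sequence. There are split pairs of all sizes, so $\mathrm{Int}(b_{S},b_{S'})$ holds whenever $S$ precedes $S'$ lexicographically.

Let $(a_{i},b_{i})_{i<\omega}$ be the tuples along an increasing sequence of leaves. By compactness, for each $j$ there is $c_{j}$ such that $\varphi_{1}(x;b_{i}) \vdash \varphi_{2}(x;c_{j})$ for $i \leq j$ and $\varphi_{2}(x;c_{j}) \vdash \varphi_{3}(x;b_{k})$ for $k>j$. The sequence $(a_{i},(b_{i}^{1},c_{i}^{2},b_{i}^{3}))_{i<\omega}$ is as required in Definition \ref{witness}.
\end{proof}

\begin{thm}\label{treelessthm}
If $T$ is treeless and has SOP$_{4}$, then SOP$_{4}$ is witnessed in a single free variable. In particular, this holds for every binary theory with SOP$_{4}$.
\end{thm}

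\begin{proof}
Combine Theorem \ref{treethm} and Lemma \ref{flatten}.
\end{proof}

\end{document}
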